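# Identifying disparity reductions under unmeasured shared confounding with four people per cluster

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Decomposition analysis estimates how far a disparity would close if a target such as test scores were equalized. It presumes that every confounder of the target has been measured, which is doubtful for childhood background. I drop this assumption for all confounders shared within a cluster, such as a school or neighborhood, from which a few people are sampled at random. Four people per cluster identify the disparity reduction under positivity and a completeness condition, with no outcome model. Neither condition has to be assumed: the observed distribution determines completeness and, given completeness, positivity. Three people are not enough. Under bounded overlap and a mild regularity condition, identification fails whenever the unmeasured background biases the usual formula at all. For categorical targets and individual confounders, I construct a confidence interval that is valid in finite samples under arbitrary shared confounding. It shrinks to a point when the two conditions hold, at the parametric rate in latent class models. The results apply equally to average treatment effects.

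**INTRODUCTION**

Choosing a target for reducing a disparity requires knowing what the target does to the outcome. Jackson and VanderWeele[1] showed how to estimate the effect of equalizing test scores across racial groups while adjusting for childhood socioeconomic status (SES) and leaving SES itself unequal. They cautioned that their results remain exposed to mismeasured and omitted dimensions of SES. Sensitivity analyses now exist,[2] but the analyst must say how strong the omitted confounding is.

Much of childhood background is shared with others, which suggests comparing people within clusters. Small clusters make this hard, because most target values never occur in any one of them. Existing approaches give up something:

- Fixed effects methods estimate weighted effects or effects in a subset of clusters, as do their refinements under a known exponential family.[3]
- Nonparametric panel methods give bounds of positive width.[4,5]
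- Hierarchical causal models identify effects as the clusters become infinitely large.[6]
- Latent variable and proximal methods identify effects from a few measurements, but only among models assumed to satisfy a completeness condition.[7–9] Such conditions are generally regarded as untestable.[10]

This paper finds the cluster size at which that last assumption becomes unnecessary. If one explanation of the data from four people per cluster is complete, then every explanation is complete, and under positivity they all give the same disparity reduction. With three people this fails. The closest earlier result is that of Vandermeulen and Scott,[11] who proved that four grouped draws determine a finite mixture with linearly independent components. Here the background may be continuous or infinite dimensional. The main text states the results, and the Appendix proves them.

**STUDY DESIGN AND ESTIMAND**

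Let $R=1$ denote the disadvantaged group and $R=0$ the reference group. Clusters are sampled independently, in proportion to their number of $R=1$ members, and $J$ such members are sampled from each. Expectations refer to $R=1$ unless stated otherwise.

A cluster has a background $U$, of which only a part $V$ is measured. Each member supplies a record $Z=(A,Y,S)$. Here $A=(X,M)$ consists of individual confounders $X$ and the target $M$, the outcome $Y$ lies in $[0,1]$, and $S$ holds any other measurements. Any of $V$, $X$ and $S$ may be absent. I make two assumptions throughout.

**(B1)** Given $U$, the records $Z_1,\dots,Z_J$ are independent with a common law $P_U$.

**(B2)** The effect of $M$ on $Y$ is unconfounded given $(X,U)$. That is, $E[Y\mid A,U]=\mu(A,U)$, where $\mu(x,m,u)=E[Y(m)\mid X=x,U=u]$.

B1 describes random sampling from a large cluster. B2 is the assumption on the target in reference 1, with the whole shared background added to the conditioning set.

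The intervention draws the target from a given distribution $Q(dm\mid x,V)$. Let $\Pi$ be the unobserved law of $A$ within the cluster, and let $\Pi^*(dx,dm)=\Pi(dx)Q(dm\mid x,V)$ be its law after intervention. The mean outcome becomes

$$\psi=E\int\mu(a,U)\,\Pi^*(da).$$

The residual disparity is $\psi-E[Y\mid R=0]$, and the gap closes by $\psi-E[Y\mid R=1]$. Taking $Q$ to be the reference group's target distribution, marginally or within levels of SES, gives Propositions 4 and 2 of reference 1, averaged over covariates. Putting a time-dependent confounder in $X$ gives its Propositions 7 and 5. Point masses $Q$ give average treatment effects.

Write $\psi_0$ for the usual formula, which uses $V$ in place of $U$:

$$\psi_0=E\int E[Y\mid x,m,V]\,P(dx\mid V)\,Q(dm\mid x,V).$$

*Positivity* means that $\Pi^*$ is absolutely continuous with respect to $\Pi$ in almost every cluster.

**THE STRUCTURE OF SHARED CONFOUNDING**

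A *structure* is any specification of $U$, $V$, $P_U$ and $\mu$ that satisfies B1 and B2. Two structures are *$J$-equivalent* if they give the same law of $(V,Z_1,\dots,Z_J)$. A quantity is *identified by $J$ members* if it has the same value in every structure that is $J$-equivalent to the true one. The competing structures are not restricted in any other way.

Let $\mathcal W_k$ be the set of bounded measurable functions of $V$ and $k$ records. For $w\in\mathcal W_k$, write

$$\bar w=E[w(V,Z_1,\dots,Z_k)\mid U].$$

A structure is *complete of order $k$* if every bounded function of $(V,\Pi)$ is a mean-square limit of variables $\bar w$ with $w\in\mathcal W_k$. Order zero says that $V$ accounts for all variation in $\Pi$. Order one says that any feature of $\Pi$ can be estimated, noisily but almost without bias, from one record.

In the following examples, $T$ is a part of $U$ that determines $\Pi$, and $D$ is a part of the record whose law depends on $U$ only through $T$. Each statement is understood within levels of $V$. The outcome may depend on $U$ in any way.

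1. *Latent classes.* $T$ takes finitely many values, and the corresponding laws of $D$ are linearly independent. The structure is complete of order one.
2. *Continuous background.* $D=\eta(T+\varepsilon)$, where $T\in\mathbb R^d$ has any law and $\eta$ is injective. The noise $\varepsilon$ is independent of $U$, and its characteristic function is nonzero on a dense set. The structure is complete of order one, for every $d$.
3. *Exponential families.* $D=M$ has a positive density on an interval, proportional to $b(m)\exp\{T\cdot t(m)\}$. The function $t$ is continuously differentiable, and $1,t_1,\dots,t_d$ are linearly independent. The structure is complete of order $d$.

The analyst need not know which example applies, or whether any does.

**DISPARITY REDUCTIONS UNDER ALTERNATIVE CLUSTER SIZES**

*Proposition 1: Four Members Identify the Reduction and Determine Completeness*

Suppose the true structure is complete of order $k$, and let $J\ge 2k+2$.

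(a) Every $J$-equivalent structure is complete of order $k$ and has the same joint law of $(V,\Pi,Z_1)$.

(b) Let $\rho=\rho(V,\Pi,A)$ be the density, with respect to $\Pi$, of the absolutely continuous part of $\Pi^*$. The values of $\psi$ over all $J$-equivalent structures form exactly the interval

$$\big[\,E(\rho Y),\ E(\rho Y)+1-E(\rho)\,\big].$$

Positivity is equivalent to $E(\rho)=1$, so it too is determined by the observed law. When it holds, $\psi$ is identified.

The variables may be discrete, continuous or multivariate. With $k=1$, four members suffice in Examples 1 and 2. Six suffice for a normal target whose mean and variance both vary across clusters. With $k=0$, pairs can confirm that the measured background is adequate.

*Proposition 2: Three Members Do Not*

Let $P_V$ be the law of one record given $V$ alone. Suppose that:

(i) positivity holds, and $c\le dP_U/dP_V\le 1/c$ for a constant $c>0$;

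(ii) almost surely, the marginal density ratio of $P_U$ to $P_V$ for $X$ equals one whenever the ratio for $A$ equals one.

If $\psi\ne\psi_0$, then $\psi$ is not identified by three members. This remains so if competing structures must satisfy (i) with $c/2$ in place of $c$.

Condition (ii) excludes an exact cancellation. It is automatic when $X$ is absent or is independent of $U$ given $V$. The bound in (i) prevents a single record from revealing the background almost perfectly. Under these conditions, three members can identify the reduction only when there was no bias to remove. For any confounded structure that meets them and is complete of order one, the smallest identifying cluster size is therefore exactly four.

*Proposition 3: Limits on Improving Proposition 1*

(a) For every $k$ there is a structure with positivity, complete of order $k$, for which $2k+1$ members identify neither $\psi$ nor completeness of order $k$.

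(b) If $J$ members identify the law of $(V,\Pi)$, then every bounded function of $(V,\Pi)$ is an $L^1$ limit of variables $\bar w$ with $w\in\mathcal W_J$.

Thus $2k+2$ is optimal for each $k$, and a form of completeness is necessary for recovering the law of $\Pi$.

*Proposition 4: Bounds That Measure Their Own Error*

Now let $A$ take finitely many values $a=(x,m)$. The variables $V$, $Y$ and $S$ may still be continuous. Split $2k+2$ members into two halves. In the first half, let $(A,Y)$ belong to one member, and let $H$ collect $V$ and the other $k$ records. Choose any weights $w_a,h_a\in\mathcal W_k$ and put

$$q_a=Q(m\mid x,V),\qquad I_a=1\{A=a\},$$
$$r_a=1\{X=x\}-I_aw_a(H),\qquad e_a=1-I_ah_a(H).$$

With primes marking the same quantities for the second half, define

$$\Lambda^\pm=\sum_a q_a\Big\{YI_aw_a(H)+r_a\,Y'I_a'h_a(H')\pm\tfrac14(r_a\pm e_a)(r_a'\pm e_a')\Big\}.\tag{1}$$

Then, in every structure and for all weights,

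$$E\Lambda^-\le\psi\le E\Lambda^+ ,$$

and the width of these bounds is

$$W(w,h)=\tfrac12\sum_aE\big[q_a\{E(r_a\mid U)^2+E(e_a\mid U)^2\}\big].\tag{2}$$

If the structure is complete of order $k$ and $\Pi(a)>0$ almost surely for every $a$, then $\inf_{w,h}W=0$.

The weights estimate inverse probabilities from the other members' records. Expression (2) measures their error given the *unobserved* background, yet it is the mean of an observed variable. A poor choice of weights widens the bounds but cannot invalidate them.

When $X$ is absent, choosing $\bar w_a=\bar h_a=\sum_{j=0}^k\{1-\Pi(a)\}^j$ reproduces the panel bounds of Chernozhukov et al.,[4] which they derived without requiring independence within clusters. The optimized bounds are therefore never wider than theirs.

*Proposition 5: A Confidence Interval Requiring Only B1 and B2*

In the setting of Proposition 4, take the weights from the reproducing kernel Hilbert space $\mathcal K$ with kernel $\exp(-\|H-H'\|)$. Let $\mathbb P_n$ denote the average over $n$ clusters, and let $L$ be the number of levels of $X$ (one if $X$ is absent). Set

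$$N(w,h)=\sum_a\big(1+\|w_a\|_{\mathcal K}^2+\|h_a\|_{\mathcal K}^2\big),\qquad \epsilon_n=4\sqrt{L/n}\,\big\{1+\sqrt{2\log(2/\alpha)}\big\},$$

$$\hat\psi^-=\sup_{w,h}\{\mathbb P_n\Lambda^--\epsilon_nN\},\qquad \hat\psi^+=\inf_{w,h}\{\mathbb P_n\Lambda^++\epsilon_nN\}.$$

(a) For every structure and every $n$, with probability at least $1-\alpha$,

$$\hat\psi^-\le\psi\le\hat\psi^+\quad\text{and}\quad \hat\psi^+-\hat\psi^-\le\inf_{w,h}\{W+4\epsilon_nN\}.$$

(b) If the structure is complete of order $k$ and $\Pi(a)>0$ almost surely for every $a$, the length tends to zero in probability.

(c) If $W=0$ for some weights in $\mathcal K$, the length is $O_p(n^{-1/2})$. With $k=1$, bounded records and no $V$, this holds in Example 1 when all $\Pi(a)>0$. It also holds when $X$ is absent, $M$ follows a multinomial logistic model in a continuous background vector $T$, and $S=T+\varepsilon$ with $\varepsilon$ independent of $U$.

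If $Q$ is estimated from an independent reference sample, the interval can be widened by a confidence bound on the largest total variation error in $Q(\cdot\mid x,v)$. That error bounds the change in $\psi$, and the two failure probabilities add.

**A WORKED EXAMPLE**

Suppose there are two equally common, unobserved types of neighborhood, and that $M$ and $Y$ are binary. In the first type, 20% have a high score, and the mean outcome is 0.2 under a low score and 0.5 under a high score. In the second, 60% have a high score, and the mean outcome is 0.8 under either. The reference group has 80% high scores. Then $E[Y]=0.53$ and $\psi=0.62$.

Table 1. Amount by which the gap closes, evaluated in the population

| Method | Result |
|---|---|
| True value | 0.090 |
| Usual formula, $\psi_0$ | 0.130 |
| Linear fixed effects slope times the score gap | 0.048 |
| Panel bounds,[4] four members | −0.011 to 0.177 |
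| Proposition 4, four members | 0.090 to 0.090 |

The last row uses $h=w$. The weight for a high score is $20/3$ or $-5/3$, and that for a low score is $5/8$ or $15/4$, according as the other member of the half scores low or high.

Three members leave the answer open. Index the two record laws by $\tau=\pm1$ and extend them linearly in $\tau$. Placing probabilities $0.32,0.36,0.32$ on $\tau=-1.25,0,1.25$ preserves the first three moments of $\tau$, and hence the observed law. The answer becomes 0.078.

**DISCUSSION**

These results give a design rule. A study that samples four people per school or neighborhood can bound the remaining shared confounding from its own data, without a sensitivity parameter. Under completeness and positivity, that bound can be made arbitrarily small.

Several ingredients come from earlier work. Proposition 1(a) extends the theorem of Vandermeulen and Scott[11] from finite mixtures to arbitrary mixing distributions with complete kernels. Its proof adapts the flat extension idea of Curto and Fialkow[12] to infinite dimensions. Vandermeulen and Scott also gave examples in which one fewer draw fails, and Proposition 3(a) is of that kind. Proposition 2 instead establishes failure at every confounded structure meeting its conditions. Proposition 3(b) uses the argument of Douglas,[13] and Examples 1–3 use standard completeness arguments.

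The weights in (1) play the role of treatment bridge functions,[14] and its second term resembles a higher-order bias correction.[15] Pakel and Weidner[16] bound average effects by observable functions when the outcome model is parametric. Here the outcome model is unrestricted, and the width of the bounds is a sum of squared errors that can vanish.

There is no conflict with the nontestability theorem of Canay, Santos and Shaikh.[10] I do not claim that a finite sample can confirm exact completeness. Proposition 5 bounds the consequence of its failure, in the spirit of Freyberger's work on instrumental variables.[17]

The results have limits. They do not address unmeasured confounders that vary within clusters. B1 is less credible for siblings than for random samples from large clusters, because of birth order and mutual influence. The confidence interval requires categorical $(X,M)$, has conservative constants, and may shrink slowly outside the cases in Proposition 5(c). I have not shown that the bounds are sharp when completeness fails. A gap also remains between the sufficient condition in Proposition 1 and the necessary one in Proposition 3(b).

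# APPENDIX

## Introduction and Notation

Records and $V$ are Euclidean, $U$ lies in a standard Borel space, and $\mu$ is jointly measurable with values in $[0,1]$. Spaces of probability laws carry the σ-field generated by evaluation on Borel sets. I use Doob's theorem that densities between absolutely continuous finite kernels on such spaces can be chosen jointly measurable.

To construct a structure, it is enough to specify $U$, $V$, $P_U$ and a function $\mu$ with $E[Y\mid A,U]=\mu(A,U)$ almost surely. To supply potential outcomes, take a conditional law of $Y$ given $(A,U)$, and replace it by Bernoulli$(\mu)$ on the null set where its mean differs from $\mu$. Generate $Y(m)$ by its quantile function at $(X,m,U)$, applied to an independent uniform variable. Finally draw $S$ from its conditional law given $(A,Y,U)$.

For $w\in\mathcal W_i$ and $w'\in\mathcal W_j$, let $w\otimes w'\in\mathcal W_{i+j}$ be their product on disjoint sets of records. By B1,

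$$\overline{w\otimes w'}=\bar w\,\bar w'.\tag{3}$$

Hence $E[\bar w\bar w']$ is the same in all $J$-equivalent structures whenever $i+j\le J$.

## Proofs

<u>Completeness in Examples 1–3</u>

If $w$ depends only on $(V,D_1,\dots,D_k)$, then $\bar w$ is a function of $(V,T)$. It suffices to show that these functions are dense in $L^2(V,T)$. Equivalently, any $g\in L^2(V,T)$ with $E[g\mid V,D_1,\dots,D_k]=0$ must vanish. Condition on $V$ and suppress it.

In Example 1, the hypothesis reads $\sum_\tau g(\tau)P(T=\tau)P(D\in\cdot\mid T=\tau)=0$. Linear independence gives $g=0$.

In Example 2, $T+\varepsilon$ is a measurable function of $D$. Therefore $E[g(T)e^{i\xi\cdot T}]\,E[e^{i\xi\cdot\varepsilon}]=0$ for all $\xi$. The first factor is continuous and vanishes on a dense set, so $g=0$ by Fourier uniqueness.

In Example 3, let $C(\tau)$ be the normalizing constant, and put $\sigma(d\tau)=g(\tau)C(\tau)^{-d}P(T\in d\tau)$. For almost every $(m_1,\dots,m_d)$, the integral $\int e^{\tau\cdot y}\sigma(d\tau)$ converges absolutely and equals zero at $y=\sum_it(m_i)$.

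The derivatives $t'(m)$ span $\mathbb R^d$, since otherwise a nontrivial combination of the $t_j$ would be constant. So $(m_1,\dots,m_d)\mapsto y$ is a local diffeomorphism somewhere, and the integral vanishes for almost every $y$ in an open ball. Its domain of absolute convergence is convex and thus contains that ball. Continuity and uniqueness of Laplace transforms give $\sigma=0$. ∎

<u>Identification</u>

Proof of Proposition 1. Call the true structure 1 and a $J$-equivalent structure 2. Let $\mathcal G$ be the set of bounded measurable functions $g(v,\pi)$ for which there is a *single* sequence $w_n\in\mathcal W_k$ with $\bar w_n\to g(V,\Pi)$ in mean square under *both* structures.

The set $\mathcal G$ is a vector space containing the constants. By dominated convergence and a diagonal choice, it is closed under uniformly bounded pointwise limits.

For bounded measurable $\phi(v,a)$, put $\ell_\phi(v,\pi)=\int\phi(v,a)\pi(da)$, so that $\ell_\phi(V,\Pi)=\bar\phi$. I claim that $g\in\mathcal G$ implies $\ell_\phi g\in\mathcal G$. Take a sequence $w_n$ for $g$. By (3), under both structures,

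$$\overline{\phi\otimes w_n}=\ell_\phi\bar w_n\longrightarrow\ell_\phi g .$$

Completeness supplies $w_n'\in\mathcal W_k$ with $\bar w_n'\to\ell_\phi g$ under structure 1. The difference $d_n=\phi\otimes w_n-w_n'$ belongs to $\mathcal W_{k+1}$. Because $2(k+1)\le J$,

$$E_2[\bar d_n^{\,2}]=E_1[\bar d_n^{\,2}]\longrightarrow0 .$$

Hence $\bar w_n'\to\ell_\phi g$ under structure 2 as well, which proves the claim.

By induction, $\mathcal G$ contains all finite products of functions $\ell_\phi$. These products are closed under multiplication and generate the σ-field on pairs $(v,\pi)$. By the functional monotone class theorem, $\mathcal G$ contains every bounded measurable function. In particular, structure 2 is complete of order $k$.

For bounded $g$ and bounded $h(z)$, under either structure,

$$E[g(V,\Pi)h(Z_1)]=E[g(V,\Pi)\bar h]=\lim_nE[\bar w_n\bar h].$$

The last expression involves only $k+1$ records, so it is the same under both. This proves (a).

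For (b), let $d(v,\pi,a)\in[0,1]$ be a jointly measurable density of $\pi$ with respect to $\pi+\pi^*$. Put $\rho=(1-d)/d$ where $d>0$, and $\rho=0$ elsewhere. By B2, in every structure,

$$\psi=E(\rho Y)+E\int_{\{d=0\}}\mu\,d\Pi^*,\qquad E\,\Pi^*\{d=0\}=1-E(\rho).$$

Part (a) fixes $E(\rho Y)$ and $E(\rho)$, so $\psi$ lies in the stated interval. Since $\Pi\{d=0\}=0$, resetting $\mu$ to any constant in $[0,1]$ on $\{d=0\}$ preserves B2 and the observed law. Every value in the interval is therefore attained. Finally, positivity says precisely that $\Pi^*\{d=0\}=0$ almost surely. ∎

<u>Failure of identification</u>

Proof of Proposition 2. Suppose that all 3-equivalent structures satisfying (i) with constant $c/2$ have the same $\psi$. I show that $\psi=\psi_0$.

*Step 1: a family of equivalent structures.* Write $dP_U/dP_V=1+\delta_U$, choosing a version with values in $[c,1/c]$. Then $|\delta_U|\le1/c$, and $E[\delta_U(z)\mid V]=0$ for $P_V$-almost every $z$. Let $U'$ be a copy of $U$ with the same $V$, independent of $U$ given $V$. Define

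$$P_{s,t}=(1+s\delta_U+t\delta_{U'})\,P_V .$$

Let $\mathcal N$ be the set of points at $\ell_1$ distance less than $c^2/2$ from the triangle $\{s,t\ge0,\ s+t\le1\}$. For $(s,t)\in\mathcal N$, this density lies in $[c/2,2/c]$ and integrates to one.

Take $P_{s,t}$ as the record law and its outcome regression as $\mu$. Let $F(s,t)$ be the resulting value of $\psi$. Positivity is preserved because $P_{s,t}$, $P_U$ and $P_V$ have the same null sets. Moreover,

$$F(1,0)=\psi,\qquad F(0,0)=\psi_0 .$$

Given $V$, three records have the following density with respect to $P_V^{\otimes3}$:

$$1+(s^2+t^2)\sum_{i<j}E[\delta_U(z_i)\delta_U(z_j)\mid V]+(s^3+t^3)\,E[\delta_U(z_1)\delta_U(z_2)\delta_U(z_3)\mid V].$$

All other terms vanish, because they contain either $\delta_U$ or $\delta_{U'}$ exactly once.

Put $\chi(s,t)=(s^2+t^2,\ s^3+t^3)$. Call a finitely supported probability law $\lambda$ on $\mathcal N$ admissible if $\int\chi\,d\lambda=(1,1)$. Drawing $(s,t)$ independently from an admissible $\lambda$, as part of the background, gives a 3-equivalent structure. By supposition,

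$$\int F\,d\lambda=\psi\quad\text{for every admissible }\lambda.\tag{4}$$

*Step 2: $(1,1)$ is interior to the convex hull of $\chi(\mathcal N)$.* We have $\chi(s,1-s)=(1,1)-s(1-s)(2,3)$. As $s$ varies around 1, this traces a segment of the line $3y_1-2y_2=1$ with $(1,1)$ in its interior.

At $\chi(0,0)$, the expression $3y_1-2y_2$ equals zero. At $\chi(s,s)$ it equals $6s^2-4s^3$, which exceeds one for $s$ slightly above $1/2$. So $\chi(\mathcal N)$ also has points on both sides of the line.

*Step 3: $F$ is an affine function of $\chi$.* Let $\sigma$ be a finitely supported signed measure on $\mathcal N$ with total mass zero and $\int\chi\,d\sigma=0$. By Step 2, for small $\epsilon>0$ there is a finitely supported probability law $\lambda'$ such that

$$\lambda=\epsilon|\sigma|+\{1-\epsilon|\sigma|(\mathcal N)\}\lambda'$$

is admissible. Then $\lambda+\epsilon\sigma$ is also admissible, and (4) gives $\int F\,d\sigma=0$. Since this holds for every such $\sigma$, the function $F$ is a linear combination of $1$ and the two coordinates of $\chi$. In particular, for constants $b_2$ and $b_3$,

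$$F(s,0)=\psi_0+b_2s^2+b_3s^3,\qquad0\le s\le1.\tag{5}$$

*Step 4: both constants vanish.* Under $P_V$, with $U$ held fixed, let $\delta^X$ and $\delta^A$ be the conditional means of $\delta_U(Z)$ given $X$ and given $A$. Let $\delta^Y$ and $\mu_V$ be the conditional means of $\delta_U(Z)Y$ and of $Y$ given $A$. All four are real and bounded, and $1+\delta^A\ge c$. With $\Pi_V^*=P_V(dx)Q(dm\mid x,V)$,

$$F(s,0)=E\int\frac{(1+s\delta^X)(\mu_V+s\delta^Y)}{1+s\delta^A}\,d\Pi^*_V.\tag{6}$$

Now let $s$ be complex. The denominator has modulus at least $c/2$ within distance $c^2/2$ of $[0,1]$, and at least $\operatorname{Im}(s)/|s|$ in the upper half-plane. So the right side of (6) is holomorphic on the union of these two open sets, which is connected. By the identity theorem, it equals the polynomial in (5) there.

Take $s=i\tau$ with $\tau\to\infty$, and divide by $s^2$. Since $|1+i\tau\delta^A|\ge1$, dominated convergence gives

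$$b_2+i\tau b_3\longrightarrow E\int\delta^X\delta^Y\,1\{\delta^A=0\}\,d\Pi_V^*.$$

By (ii) and positivity, the limit is zero. Hence $b_2=b_3=0$, and (5) at $s=1$ gives $\psi=\psi_0$. ∎

Proof of Proposition 3. For (a), let $M$ and $Y$ be binary, let $Q$ set $M=1$, and omit $V$, $X$ and $S$. Given a background $T\in[0,1]$, put

$$P(M=1,Y=1\mid T)=\tfrac14,\qquad P(M=1,Y=0\mid T)=\tfrac{1+T}4,$$

and divide the remaining probability equally between the two cells with $M=0$. Then $\psi=E[1/(2+T)]$.

Give $T$ the nodes and weights of the $(k+1)$-point Gauss–Legendre rule on $[0,1]$. The variables $\bar w$ with $w\in\mathcal W_k$ are exactly the polynomials in $T$ of degree at most $k$. These include every function on the nodes, so the structure is complete of order $k$.

The rule integrates polynomials of degree $2k+1$ exactly. Taking $T$ uniform therefore gives a $(2k+1)$-equivalent structure. That structure is not complete of order $k$, because $\Pi$ determines $T$ and $L^2(T)$ is now infinite dimensional. Its $\psi$ is also different. The Gauss error is a positive multiple of the $(2k+2)$th derivative of the integrand at some point of $[0,1]$, and that derivative of $1/(2+T)$ is positive.

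For (b), suppose a bounded $g(V,\Pi)$ lies outside the $L^1(U)$ closure of $\{\bar w:w\in\mathcal W_J\}$. By the Hahn–Banach theorem, there is a function $b(U)$ with $|b|\le1/2$, $E[b\bar w]=0$ for all $w\in\mathcal W_J$, and $E[bg]\ne0$. Taking $w=1$ shows $E[b]=0$. Reweighting the law of $U$ by $1+b$ gives a $J$-equivalent structure with a different mean of $g(V,\Pi)$. ∎

<u>Bounds and confidence intervals</u>

Proof of Proposition 4. Fix $U$ and $a=(x,m)$, and drop the subscript $a$. Write

$$p=P_U(X=x),\qquad f=\Pi(a),\qquad \mu=\mu(a,U).$$

By B1, the conditional means of $r$ and $e$ are $\bar r=p-f\bar w$ and $\bar e=1-f\bar h$. By B2, $E[YI\mid U]=f\mu$, including when $f=0$. The two halves are independent given $U$, so the expression in braces in (1) has conditional mean

$$f\mu\bar w+\bar rf\mu\bar h\pm\tfrac14(\bar r\pm\bar e)^2.$$

The corresponding term of $\psi$ is $p\mu$, and

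$$p\mu-f\mu\bar w-\bar rf\mu\bar h=\mu\,\bar r\,\bar e .$$

Since $0\le\mu\le1$,

$$-\tfrac14(\bar r-\bar e)^2\le\min(0,\bar r\bar e)\le\mu\bar r\bar e\le\max(0,\bar r\bar e)\le\tfrac14(\bar r+\bar e)^2 .$$

Multiplying by $q_a$, summing and taking expectations gives the bounds. Subtracting them gives (2).

For the last statement, $p/\max(f,1/j)$ and $1/\max(f,1/j)$ are bounded functions of $\Pi$. By completeness, choose $\bar w$ and $\bar h$ within $L^2$ distance $1/j$ of them. Then $\bar r$ and $\bar e$ each have $L^2$ norm at most $1/j+P(f<1/j)^{1/2}$, which tends to zero as $j\to\infty$. ∎

Proof of Proposition 5. Let $\varphi\in\mathcal K$ be the kernel function centered at $H$, so that $w(H)=\langle w,\varphi\rangle$ and $\|\varphi\|=1$. In the separable Hilbert space $\mathbb R\oplus\mathcal K\oplus\mathcal K$, put $\theta_a=(1,w_a,h_a)$ and

$$\mathbf r=(1\{X=x\},-I_a\varphi,0),\qquad \mathbf e=(1,0,-I_a\varphi),$$
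$$\mathbf y=(0,YI_a\varphi,0),\qquad \mathbf z=(0,0,YI_a\varphi),\qquad \mathbf 1=(1,0,0).$$

Define the tensors

$$\Gamma_a^\pm=\mathbf y\otimes\mathbf 1+\mathbf r\otimes\mathbf z'\pm\tfrac14(\mathbf r\pm\mathbf e)\otimes(\mathbf r'\pm\mathbf e').$$

They do not depend on the weights, and their Hilbert–Schmidt norms are at most $1+\sqrt2+6/4<4$. Moreover,

$$\Lambda^\pm=\sum_a\langle q_a\Gamma_a^\pm,\theta_a\otimes\theta_a\rangle .$$

Since $\sum_aq_a^2\le L$, the vector $\Gamma^\pm=(q_a\Gamma_a^\pm)_a$ has norm at most $B=4\sqrt L$. Let $\Delta^\pm=\|\mathbb P_n\Gamma^\pm-E\Gamma^\pm\|$. By Cauchy–Schwarz, simultaneously for all weights,

$$|\mathbb P_n\Lambda^\pm-E\Lambda^\pm|\le\Delta^\pm\Big(\sum_a\|\theta_a\|^4\Big)^{1/2}\le\Delta^\pm N(w,h).\tag{7}$$

Independence of clusters gives $E\Delta^\pm\le B/\sqrt n$. Changing one cluster changes $\Delta^\pm$ by at most $2B/n$, so the bounded differences inequality[18] gives

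$$P(\Delta^\pm>B/\sqrt n+t)\le\exp\{-nt^2/(2B^2)\}.$$

Thus $\Delta^+$ and $\Delta^-$ are both at most $\epsilon_n$ with probability at least $1-\alpha$. On that event, (7) and Proposition 4 give coverage. Also by (7), for all weights,

$$\hat\psi^+-\hat\psi^-\le W+(2\epsilon_n+\Delta^++\Delta^-)N.\tag{8}$$

This proves (a).

The space $\mathcal K$ is the Sobolev space of order $(\dim H+1)/2$, so it contains all smooth compactly supported functions. It is therefore dense in $L^2$ of the law of $H$. The map $w\mapsto\bar w$ is an $L^2$ contraction, so restricting the weights to $\mathcal K$ does not change $\inf W$. For fixed weights, the right side of (8) is $W+O_p(n^{-1/2})$. With Proposition 4, this proves (b) and the first statement of (c).

It remains to find exact weights in the two cases of (c). The records are bounded, so any smooth function agrees on their range with an element of $\mathcal K$.

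In Example 1, the variables $\bar w$ for smooth $w(D)$ form a dense subspace of the finite dimensional space $L^2(T)$, and hence all of it. So $\bar w_a=p/f$ and $\bar h_a=1/f$ can be solved exactly.

In the logistic case, write $\Pi(m)\propto\exp(b_m+c_m\cdot T)$ and take

$$w_m(S)=h_m(S)=\sum_{j}\frac{\exp\{b_j-b_m+(c_j-c_m)\cdot S\}}{E\exp\{(c_j-c_m)\cdot\varepsilon\}}.$$

Then $\bar w_m=\bar h_m=1/\Pi(m)$. In both cases $W=0$. ∎
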